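# Edges, Relations, and Reducts of Minimal Taylor Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper is about minimal Taylor algebras, introduced by Barto, Brady, Bulatov, Kozik, and Zhuk as a common setting for the algebraic approaches to the Constraint Satisfaction Problem (CSP). We settle three questions left open in their work.

First, we construct a simple nonabelian two-generated minimal Taylor algebra with six elements. Its generators do not form an edge, and one of them lies in no proper absorbing subuniverse. This refutes the conjectured strengthening of their theorem on two-generated algebras. Moreover, every minimal Taylor algebra embeds into a counterexample of linear size. Second, we show that a minimal Taylor algebra can fail to be finitely related already on three elements, the smallest size possible. Third, we prove that every Taylor algebra has a minimal Taylor reduct in which no abelian quotient of a new characteristic appears. In particular, every minimal bounded width algebra is minimal Taylor.

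## 1 Introduction

By the Dichotomy Theorem of Bulatov [7] and Zhuk [9], the CSP over a finite idempotent template is solvable in polynomial time if its relations are invariant in a Taylor algebra, and is NP-complete otherwise. Passing to a reduct can only add invariant relations. It is therefore enough to understand *minimal Taylor algebras*, the Taylor algebras without proper Taylor reducts. Their theory was developed by Barto, Brady, Bulatov, Kozik, and Zhuk [1], who showed that absorption, Zhuk's centers, and Bulatov's edges are tightly connected in this class.

We answer three questions from [1] about how far this good behaviour extends. Two answers are negative and one is positive.

### 1.1 Two-generated algebras

Bulatov's edges are defined in terms of two-generated subalgebras. The main structural result about these is the following theorem, from which [1] derives that every minimal Taylor clone has a single ternary generator.

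**Theorem 1.1** ([1, Theorem 9.16]). *Let a minimal Taylor algebra be generated by distinct elements $a,b$. If it has no nontrivial abelian quotient, then some proper 3-absorbing subuniverse contains $a$ or $b$.*

It is asked in [1] whether any two distinct elements of a minimal Taylor algebra form an edge. Equivalently, must a simple two-generated minimal Taylor algebra with more than two elements be abelian [5, Problem 4.2.2]? Conjecture 9.17 of [1] makes a weaker prediction: if the generators do not form an edge, then *each* of them lies in a proper 3-absorbing subuniverse. The best previous result gives a positive answer for algebras with at most four elements [6].

We disprove both statements on six elements (Theorem 3.1). We then show that the counterexamples contain all minimal Taylor algebras as subalgebras (Theorem 3.2).

### 1.2 Finite relatedness

The conclusion of [1] asks whether the invariant relations of a minimal Taylor algebra are always generated by finitely many of them. It notes that the answer is unknown even for the 24 three-element algebras classified by Brady [5]. We show that one of these 24 algebras is a counterexample (Theorem 4.1).

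### 1.3 Reducts

Every Taylor algebra has a minimal Taylor reduct [1, Proposition 5.2]. However, a reduct may express linear equations that the original algebra could not, and so it may lose bounded width. Brady [4] developed a separate theory of *minimal bounded width algebras*, and [1] asks whether these are minimal Taylor. The analogous statement for Mal'cev algebras appears in [10].

We prove that they are. More generally, all new characteristics can be avoided in a single minimal Taylor reduct (Theorem 5.2).

### 1.4 Organization of the paper

Part I states and discusses the results. Part II lists the facts we quote and gives the proofs. Sections 7, 8, and 9 are independent of one another.

# Part I. Main results

## 2 Basics

**All algebras are finite and idempotent.** We use the terminology of [1].

A *reduct* of $\mathbf A$ is an algebra on the same set whose clone is contained in $\operatorname{Clo}(\mathbf A)$. An algebra is *Taylor* if no subalgebra has a two-element quotient in which all operations are projections. It is *abelian* if the diagonal is a class of a congruence of its square. An algebra has *bounded width* exactly when no subalgebra has a nontrivial abelian quotient (see [3] and [1, Theorem 6.1]).

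A subuniverse $B$ is *$n$-absorbing* by an $n$-ary term $t$ if $t$ takes a value in $B$ whenever at least $n-1$ arguments are in $B$. It is *nontrivial* if it is nonempty and proper.

A pair $(a,b)$ is an *edge* if $\operatorname{Sg}(a,b)$ has a proper congruence $\theta$ for which one of the following holds:

- some term acts on $\{a/\theta,b/\theta\}$ as a semilattice operation with top $b/\theta$;
- some term acts on $\{a/\theta,b/\theta\}$ as the majority operation;
- $\operatorname{Sg}(a,b)/\theta$ is abelian.

## 3 Two-generated algebras

**Theorem 3.1.** *There is a six-element minimal Taylor algebra $\mathbf A$ of bounded width, with elements $a,b$, such that*

1. *$\mathbf A$ is simple, nonabelian, and generated by $a,b$;*
2. *neither $(a,b)$ nor $(b,a)$ is an edge;*
3. *no proper absorbing subuniverse, of any arity, contains $b$.*

Thus "$a$ or $b$" in Theorem 1.1 cannot be improved, even for pairs that are not edges. The next theorem shows that properties 1–3 place no restriction on subalgebras.

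**Theorem 3.2.** *Every minimal Taylor algebra $\mathbf B$ is term equivalent to a subalgebra of a minimal Taylor algebra that has at most $2|B|+6$ elements and satisfies items 1–3 of Theorem 3.1.*

We avoid verifying minimality from an operation table. Instead, we glue small algebras into an explicit Taylor algebra such that *every* Taylor reduct is generated by $a,b$. The main tool is an invariant relation of the form "at least two entries lie in $C$ and at least one lies in $Q$".

## 4 Finite relatedness

An algebra is *finitely related* if its clone consists of all operations preserving some finite set of relations. Let $\mathbf E=(\{0,1,2\};g)$, where

$$
g(x,y,z)=\begin{cases}0&\text{if at least two arguments are }0,\\ \max(x,y,z)&\text{otherwise.}\end{cases}
$$

Up to renaming the elements, this is the algebra $\mathbf T_4^{\mathsf C}$ in the list of three-element algebras reproduced in [6].

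**Theorem 4.1.** *The algebra $\mathbf E$ is minimal Taylor and is not finitely related.*

The size is optimal, since two-element minimal Taylor algebras are finitely related [1, Section 2.2]. In the proof, every triangle-free graph yields an invariant relation of $\mathbf E$. For a sufficiently expanding graph, this relation cannot be defined from invariant relations of small arity.

## 5 Reducts

**Definition 5.1.** For a Taylor algebra $\mathbf A$, let $\pi(\mathbf A)$ be the set of primes dividing the size of some abelian quotient of a subalgebra of $\mathbf A$. Given a set of primes $\Pi$, a *$\Pi$-algebra* is a Taylor algebra with $\pi(\mathbf A)\subseteq\Pi$. It is *$\Pi$-minimal* if no proper reduct is a $\Pi$-algebra.

Passing to a Taylor reduct can only enlarge $\pi$. The following theorem says that the enlargement can always be avoided.

**Theorem 5.2.** *For every set of primes $\Pi$, every $\Pi$-minimal algebra is minimal Taylor. Consequently, every Taylor algebra $\mathbf A$ has a minimal Taylor reduct $\mathbf A'$ with $\pi(\mathbf A')=\pi(\mathbf A)$.*

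Taking $\Pi=\emptyset$ makes the whole theory of [1] available for the algebras studied in [4].

**Corollary 5.3.** *The minimal bounded width algebras are exactly the minimal Taylor algebras of bounded width.*

# Part II. Technical details

## 6 Preliminaries

### 6.1 Notation

We write $R+S$ for the composition of binary relations and $B+R$ for the image of a set $B$ under $R$. A subdirect relation $R\subseteq A\times C$ is *linked* if it is connected as a bipartite graph. If $R$ is invariant, its connected components induce the *linking congruences* on the two factors, and the two quotients are isomorphic. In particular, an invariant subdirect binary relation on a simple algebra is linked or is the graph of an automorphism.

The *left center* of $R$ is $\{x:x+R=C\}$. It is a *center* of $\mathbf A$ if $R\le_{sd}\mathbf A\times\mathbf C$ and $\mathbf C$ has no nontrivial 2-absorbing subuniverse. It is a *Taylor center* if $\mathbf C$ is also Taylor.

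An operation is *cyclic* if it is invariant under cyclic shifts of its arguments. The *cyclic composition* of a cyclic $t$ with an operation $s$ of the same arity $q$ is

$$
t\bigl(s(x_1,\dots,x_q),\,s(x_2,\dots,x_q,x_1),\dots,s(x_q,x_1,\dots,x_{q-1})\bigr).
$$

It is cyclic, and it agrees with $s$ on every set on which $s$ is cyclic.

### 6.2 Known facts

Theorem numbers in this list refer to [1].

- **(F1)** An algebra is Taylor iff it has a cyclic term of some arity greater than one, iff it has one of every prime arity $q>|A|$ ([2]; Theorem 3.5).
- **(F2)** An abelian Taylor algebra is an affine module ([8]; Theorem 2.4). Hence $x-y+z$ is a term operation, subuniverses and congruences are given by cosets of submodules, and there is no nontrivial absorbing subuniverse.
- **(F3)** If $R\le_{sd}\mathbf A^2$ is proper and linked and $\mathbf A$ is Taylor, then $\mathbf A$ has a nontrivial absorbing subuniverse ([2]; Theorem 3.4).
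- **(F4)** If $R\le_{sd}\mathbf A\times\mathbf C$ is linked and has empty left center, then some proper $R'\le_{sd}\mathbf C^2$ has a nonempty left center (Proposition 4.1).
- **(F5)** Taylor centers are 3-absorbing. If $B$ is a center and $x\notin B$, then $(x,x)$ is not generated by $(B\cup\{x\})^2\setminus\{(x,x)\}$ (Proposition 4.3, Lemma 8.6).
- **(F6)** If $K\le\mathbf A^3$ has full binary projections and any two coordinates determine the third, then $\mathbf A$ is abelian (Proposition 4.8).
- **(F7)** Let $\mathbf A$ be simple, nonabelian, and Taylor, and let $T\le\mathbf A^3$ be symmetric with full binary projections. The elements $x$ for which $T_x=\{(y,z):(x,y,z)\in T\}$ is linked form a nonempty 2-absorbing subuniverse (Lemma 9.12, Proposition 8.2).
- **(F8)** Every Taylor algebra has a minimal Taylor reduct. Subalgebras and quotients of minimal Taylor algebras are minimal Taylor. Every minimal Taylor clone is generated by one ternary operation (Propositions 5.2, 5.4, Theorems 5.23, 5.24).

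In a minimal Taylor algebra the following also hold.

- **(F9)** The quotient witnessing a semilattice or majority edge has two elements (Theorem 5.13).
- **(F10)** Every 2-absorption is witnessed by $t(x,y,\dots,y)$, for any cyclic term $t$ of arity greater than one (Theorem 5.7(d)).
- **(F11)** An absorbing subuniverse $B$ is 2-absorbing if $\operatorname{Sg}(x,z)$ has a nontrivial 2-absorbing subuniverse for all $x\notin B$ and $z\in B$ (Lemma 9.8, Proposition 9.10).

### 6.3 A ternary term

The following observation is the argument of [1, Proposition 9.14].

**Lemma 6.1.** *Every Taylor reduct of an algebra $\mathbf G$ has a ternary term operation $h$ with the following properties.*

1. *If the relation $C(x)\vee C(y)$ is invariant in $\mathbf G$, then $h$ takes a value in $C$ whenever two arguments are in $C$.*
2. *On a quotient of a subalgebra of $\mathbf G$ that is term equivalent to a two-element majority algebra, $h$ is the majority operation. On one that is term equivalent to a semilattice, $h$ is $x\vee y\vee z$.*

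*Proof.* Take a cyclic term $t$ of odd arity $q\ge3$ in the reduct. Put $h(x,y,z)=t(x,\dots,x,y,\dots,y,z)$, with $(q-1)/2$ copies each of $x$ and $y$.

Any two of the three blocks form a cyclic interval longer than $q/2$. If that interval has its entries in $C$, then the argument tuple and a suitable shift of it satisfy $C(x)\vee C(y)$ in every position. Since $t$ takes the same value on both tuples, this value is in $C$. This proves item 1, and the same argument gives the majority case of item 2. On a semilattice, $t$ is the join of some of its variables, and by cyclicity of all of them. ∎

## 7 Proofs for Section 3: Two-generated algebras

### 7.1 Forcing an element to be generated

**Lemma 7.1.** *Let $g$ be a ternary operation on $A$, and let $C,Q\subseteq A$ satisfy:*

1. *$g$ takes a value in $C$ whenever two arguments are in $C$;*
2. *$Q$ is closed under $g$;*
3. *$g$ never takes a value in $C\setminus Q$ when some argument is in $Q$.*

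*Then in every Taylor reduct of $(A;g)$, and for all $u\in C$ and $v\in Q$, the subuniverse $\operatorname{Sg}(u,v)$ meets $C\cap Q$.*

*Proof.* By item 1, the relation $C(x)\vee C(y)$ is invariant. Hence so is the set of triples with at least two entries in $C$. Let $T$ consist of those of these triples that also have an entry in $Q$.

We claim that $T$ is invariant. Suppose that $g$ maps three members of $T$ to a triple with no entry in $Q$. Two entries of the result, say the first two, are in $C\setminus Q$. By item 3, no input has an element of $Q$ in these positions. So all three inputs have their third entry in $Q$, which contradicts item 2.

Apply $h$ from Lemma 6.1 to $(v,u,u),(u,v,u),(u,u,v)\in T$. The result lies in $T$ and has all its entries in $C\cap\operatorname{Sg}(u,v)$. One of these entries is in $Q$. ∎

### 7.2 The construction

We treat both theorems at once. For Theorem 3.1 let $n=0$ and $B=\emptyset$. For Theorem 3.2 let $n=|B|$, and let $g_B$ be a ternary operation generating $\operatorname{Clo}(\mathbf B)$. Put

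$$
A=\{0,1,2,3,4,5\}\cup\{y_1,\dots,y_{2n}\},\qquad B=\{y_2,y_4,\dots,y_{2n}\}.
$$

If $n\ge1$, we also write $y_0=1$ and $y_{2n+1}=4$.

We use three kinds of blocks, all familiar from the classification of small algebras [5, 6].

- $[u\to v]$ is the semilattice on $\{u,v\}$ with top $v$, with the operation $x\vee y\vee z$.
- $[u,v\to w]$ is the three-element semilattice with $w=u\vee v$, with the same operation.
- $[u\to v\mid w]$ is the algebra on $\{u,v,w\}$ whose operation returns $w$ if at least two arguments are $w$, returns $u$ on $(u,u,u)$, and returns $v$ otherwise. It is a subdirect product of a semilattice with classes $\{u\},\{v,w\}$ and a majority algebra with classes $\{u,v\},\{w\}$.

Define a ternary operation $g$ on $A$ as follows.

- **(G1)** Use the blocks $[0\to1\mid5]$, $[2\to3\mid0]$, and $[3\to4]$.
- **(G2)** Use the following block on $D=\{1,2,4,5\}$. If at least two arguments are in $\{4,5\}$, return $4$ when all arguments are in $\{2,4\}$, and $5$ otherwise. If at least two arguments are in $\{1,2\}$, return $1$ when all arguments are in $\{1,5\}$, and $2$ otherwise.
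- **(G3)** If $n\ge1$, use the blocks $[3,y_{2i}\to y_{2i+1}]$ for $0\le i\le n$, the blocks $[2,y_{2i-1}\to y_{2i}]$ for $1\le i\le n$, and $(B;g_B)$.
- **(G4)** On every two-element set other than $\{0,4\}$ that is not contained in a block, use the majority operation.
- **(G5)** On all remaining triples, return $5$.

Two blocks share at most one element, except that they may share the majority algebra $\{1,5\}$ or the semilattice $[3\to4]$. So $g$ is well defined. Note that $[i\to i+1]$ is a subalgebra for $0\le i\le4$. Also, $\{0,3\}$, $\{1,5\}$, $\{2,4\}$, $\{2,5\}$, $\{3,5\}$ are majority subalgebras.

The algebra $(A;g)$ is Taylor. Indeed, suppose a subalgebra has a quotient with two classes $U,U'$ on which $g$ is a projection. For $x\in U$ and $y\in U'$, the values $g(x,x,y)$, $g(x,y,x)$, $g(y,x,x)$ are not all equal. Since $g$ is symmetric outside $B^3$, we get $U\cup U'\subseteq B$. This is impossible, because $B$ is empty or $\mathbf B$ is Taylor.

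Let $\mathbf A$ be any minimal Taylor reduct of $(A;g)$. Take $h$ from Lemma 6.1 and put $x\cdot y=h(x,x,y)$. The operations $h$ and $g$ agree on all bracketed blocks and on all two-element semilattice and majority subalgebras. This gives the following table, in which starred entries are asserted only for $n=0$ and question marks are not needed.

$$
\begin{array}{c|cccccc}
\cdot&0&1&2&3&4&5\\\hline
0&0&1&0&0&?&1\\
1&1&1&2&1^*&?&1\\
2&3&2&2&3&2&2\\
3&3&3^*&3&3&4&3\\
4&?&?&4&4&4&5\\
5&5&5&5&5&5&5
\end{array}
$$

For $n\ge1$ we also have

$$
3\cdot y_{2i}=y_{2i+1}\quad(0\le i\le n),\qquad 2\cdot y_{2i-1}=y_{2i}\quad(1\le i\le n). \tag{1}
$$

**Lemma 7.2.** *The algebra $\mathbf A$ is generated by $0$ and $4$, and $2\in\operatorname{Sg}_{\mathbf A}(1,4)$.*

*Proof.* Lemma 7.1 applies with $C=\{4,5\}$ and $Q=\{0,1,5\}$. Items 1 and 2 are immediate from the definition of $g$. For item 3, the value $4$ occurs only on triples from $\{2,4\}$, $\{3,4\}$, $\{3,y_{2n},4\}$ with $n\ge1$, or $\{4,y_j\}$ with $1\le j\le2n$. None of these sets meets $Q$. Hence $5\in\operatorname{Sg}_{\mathbf A}(0,4)$.

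Lemma 7.1 also applies to $(D;g)$ with $C=\{1,2\}$ and $Q=\{2,4\}$. Hence $2\in\operatorname{Sg}_{\mathbf A}(1,4)$.

Starting from $0$ and $4$, we thus generate $5$, then $0\cdot5=1$, then $2$, then $2\cdot0=3$, and finally all the $y_j$ by (1). ∎

**Lemma 7.3.** *Every proper congruence $\theta$ of $\mathbf A$ separates $4$ from $5$, and separates any two distinct elements of $B$.*

*Proof.* Suppose $4\mathrel\theta5$. Left multiplication by $3$ gives $4\mathrel\theta3$, and then left multiplication by $2$ gives $2\mathrel\theta3$. Thus $2\mathrel\theta5$. Left multiplication by $1$ gives $2\mathrel\theta1$, and then left multiplication by $0$ gives $0\mathrel\theta1$. So one class contains $0$ and $4$. Classes are subuniverses, so $\theta$ is not proper.

Suppose $y_{2i}\mathrel\theta y_{2j}$ with $1\le i<j\le n$. Multiplying on the left alternately by $3$ and $2$, we reach $y_m\mathrel\theta4$, where $m=2n+1-2(j-i)$. The set $\{y_m,5\}$ is a majority subalgebra, so right multiplication by $5$ gives $y_m\mathrel\theta5$. Hence $4\mathrel\theta5$, a contradiction. ∎

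### 7.3 Proofs of the theorems

*Proof of Theorem 3.2.* Let $\theta$ be a maximal congruence of $\mathbf A$, and put $a=4/\theta$ and $b=0/\theta$. The algebra $\mathbf A/\theta$ is simple, minimal Taylor, and generated by $a,b$. It is nonabelian, because $\{4/\theta,5/\theta\}$ is a two-element semilattice.

Suppose $(a,b)$ or $(b,a)$ is an edge. By simplicity and (F9), $\mathbf A/\theta$ has two elements, so it is this semilattice, with bottom $a$. The subalgebras $[i\to i+1]$ give $b\le a$. Hence $a=b$, a contradiction.

An absorbing subuniverse that contains the bottom of a two-element semilattice subalgebra also contains its top. So if it contains $b$, it contains $1/\theta,2/\theta,3/\theta$, and $a$, and is therefore not proper.

Finally, the subalgebra of $\mathbf A$ on $B$ is a Taylor reduct of $\mathbf B$, hence term equivalent to it. By Lemma 7.3 it embeds into $\mathbf A/\theta$. ∎

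*Proof of Theorem 3.1.* The verification of items 1–3 above also applies when $n=0$. It remains to show that in this case $\mathbf A$ itself is simple and has bounded width.

Let $\theta$ be a proper congruence. If $4\mathrel\theta x$ with $x\ne4$, then left multiplication by $3$ gives $4\mathrel\theta3$. Right multiplication by $5$ then gives $5\mathrel\theta3$, contradicting Lemma 7.3. So $\{4\}$ is a class.

Column $4$ of the table now shows that $\theta$ separates $2$ from $3$. Row $2$ then shows that it separates $\{0,3\}$ from $\{1,2,5\}$. The remaining pairs are excluded in turn:

- $0\mathrel\theta3$ gives $1\mathrel\theta3$, by column $1$;
- $1\mathrel\theta2$ gives $1\mathrel\theta0$, by row $0$;
- $2\mathrel\theta5$ gives $2\mathrel\theta1$, by row $1$;
- $1\mathrel\theta5$ gives $2\mathrel\theta5$, by column $2$.

Thus $\mathbf A$ is simple.

A homomorphism to an abelian algebra collapses every two-element semilattice or majority subalgebra. All pairs are of this kind except $\{0,5\}$, $\{0,2\}$, $\{1,4\}$, and $\{0,4\}$. These are joined, inside the subalgebras they generate, by the paths $0,1,5$ and $0,3,2$ and $1,2,4$ and $0,1,2,3,4$, whose steps are all of this kind. So no subalgebra has a nontrivial abelian quotient. ∎

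## 8 Proofs for Section 4: Finite relatedness

### 8.1 The algebra and its relations

The partition $\{0\},\{1,2\}$ is a congruence of $\mathbf E$, and the quotient is a majority algebra. Minimality of $\mathbf E$ is known [5], but the check is short.

**Lemma 8.1.** *The algebra $\mathbf E$ is minimal Taylor.*

*Proof.* It is Taylor because $g$ is cyclic. In a Taylor reduct, the term $h$ of Lemma 6.1 agrees with $g$ on all two-element subsets and on the majority quotient. In particular $h(0,1,2)\ne0$ and $h(0,1,0)=0$. The relation $\{(0,0),(1,1),(2,0),(2,1)\}$ is preserved by $g$, so $h(0,1,2)=2$. The other orders of the arguments are treated in the same way. Hence $h=g$. ∎

**Lemma 8.2.** *Let $H$ be a triangle-free graph on a set $V$. Let $T_H\subseteq E^V$ consist of the tuples that contain a $2$ and whose zero positions are pairwise adjacent. Then $T_H$ is invariant in $\mathbf E$.*

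*Proof.* Apply $g$ to three members of $T_H$. Any two zero positions of the result are both zero in one of the inputs, so they are adjacent.

For $i=1,2,3$, choose a position $l_i$ where the $i$-th input is $2$. If the result contains no $2$, then the other two inputs are zero at $l_i$. So $l_1,l_2,l_3$ are distinct and pairwise adjacent, a contradiction. ∎

We use the standard discrete Borsuk graphs.

**Lemma 8.3.** *For every $\eta>0$ there are arbitrarily large triangle-free graphs in which any two vertex sets of density at least $\eta$, not necessarily disjoint, are joined by an edge.*

*Proof.* Join two points of $\{0,1\}^d$ if their Hamming distance exceeds $2d/3$. The three distances among three points sum to at most $2d$, so there is no triangle.

Suppose $U,U'$ have density at least $\eta$ and are not joined. The distance to $U$ is zero on $U$ and at least $d/3$ on the antipodes of $U'$. Its variance is therefore at least $\eta^2d^2/9$. By the Efron–Stein inequality, a 1-Lipschitz function on the cube has variance at most $d/4$. This is a contradiction for large $d$. ∎

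### 8.2 A family of winning sets

Fix $k\ge2$. By Lemma 8.3 with $\eta=1/(2k+8)$, we can choose a triangle-free graph $H$ on an $n$-element set $V$ and an integer $r\ge1$ such that

$$
n-2>(2k+6)r \tag{2}
$$

and any two sets of at least $r$ vertices are joined by an edge. Let

$$
X=\{(e,v): e\text{ is an edge of }H,\ v\in V\setminus e\}.
$$

For $l\in V$ put

$$
W_l=\{(e,v)\in X:v=l\},\qquad Z_l=\{(e,v)\in X:l\in e\}.
$$

For $L\subseteq V$, let $W_L$ and $Z_L$ be the corresponding unions. The sets $W_l$ are nonempty and partition $X$, and $W_l\cap Z_l=\emptyset$. For $S\subseteq X$, write $\overline S=X\setminus S$, and let $\|S\|$ be the number of sets $W_l$ that meet $S$.

**Lemma 8.4.** *Some subsets of $X$ can be declared* winning *so that:*

- **(W0)** *supersets of winning sets are winning, and exactly one of $S,\overline S$ is winning for each $S$;*
- **(W1)** *if $S$ is winning and $\|S\cap Z_l\|\le kr$, then $S\setminus W_l$ is winning;*
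- **(W2)** *if $S$ is winning, then fewer than $r$ vertices $l$ satisfy $\|S\cap Z_l\|\le kr$.*

*Proof.* We allow three kinds of steps from a set $S$ to a set $S'$:

- a *free step*, if $S\subseteq S'$;
- an *empty step at $l$*, if $S,S'$ differ only within $W_l$ and $\|S\cap Z_l\|\le kr$;
- a *full step at $l$*, if $S,S'$ differ only within $W_l$ and $\|\overline S\cap Z_l\|\le kr$.

Write $S\leadsto S'$ if a chain of steps leads from $S$ to $S'$. Since $W_l\cap Z_l=\emptyset$, we have

$$
S\leadsto S'\iff\overline{S'}\leadsto\overline S. \tag{3}
$$

Call $S$ *light* if $\|S\cap Z_l\|\le(k+2)r$ for at least $r$ vertices $l$, and *heavy* if $\overline S$ is light. Call a chain *short* if its empty and full steps use at most $2r$ distinct vertices. If $S_1$ precedes $S_2$ in a short chain, then $\|S_1\setminus S_2\|\le2r$.

*(i) No short chain leads from a heavy $S$ to a light $S'$.* Otherwise there is an edge $e=\{l,l'\}$ such that $\|\overline S\cap Z_l\|$ and $\|S'\cap Z_{l'}\|$ are at most $(k+2)r$. The $n-2$ elements $(e,v)$ lie in distinct sets $W_v$. Each belongs to $\overline S\cap Z_l$, to $S\setminus S'$, or to $S'\cap Z_{l'}$. This contradicts (2). In particular, no set is both heavy and light.

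*(ii) If a chain from $S$ to $S'$ uses exactly $2r$ vertices, then $S$ is light or $S'$ is heavy.* An empty step at $l$ gives $\|S\cap Z_l\|\le kr+2r$. A full step at $l$ gives $\|\overline{S'}\cap Z_l\|\le kr+2r$. One of the two kinds occurs at $r$ or more vertices.

*(iii) No chain leads from a heavy set to a light set.* Cut the chain into short chains, all but the last using exactly $2r$ vertices. By (i), (ii), and induction, each of them starts with a heavy set. Apply (i) to the last one.

*(iv) No $S$ satisfies $S\leadsto\overline S\leadsto S$.* Such a closed chain removes every element of $X$ at some step, so it uses all $n$ vertices. By (ii), it passes through a heavy or light set $S_1$. By (3), $S_1$ and $\overline{S_1}$ are reachable from each other, contradicting (iii).

We finish with the usual argument for 2-satisfiability. By (iii) and (3), the sets reachable from heavy sets include no complementary pair. Extend them to a maximal family $\mathcal W$ that is closed under steps and has no complementary pair.

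Suppose neither $S$ nor $\overline S$ is in $\mathcal W$. By (iv), we may assume that $S\leadsto\overline S$ fails. Add all sets reachable from $S$. By (3), a complementary pair would imply $\overline S\in\mathcal W$ or $S\leadsto\overline S$. So there is none, contradicting maximality.

Declare the members of $\mathcal W$ winning. Then (W0) and (W1) hold. Property (W2) holds because heavy sets are winning, so light sets are not. ∎

### 8.3 An operation that is locally a term

Call $L\subseteq V$ *dead for $S$* if $S\cap Z_L\subseteq W_L$. Let $S$ be winning. By (W2), a dead set of size at most $kr$ has size less than $r$. Unions of dead sets are dead, and $k\ge2$. So among the dead sets of size at most $kr$ there is one, $L(S)$, that contains all the others. By (W2) again, $S\not\subseteq W_{L(S)}$.

Define $f:E^X\to E$ as follows. For a tuple $\mathbf x$ with *support* $S=\{w:x_w\ne0\}$, put

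$$
f(\mathbf x)=\begin{cases}\max\{x_w:w\notin W_{L(S)}\}&\text{if $S$ is winning,}\\0&\text{otherwise.}\end{cases}
$$

Thus $f(\mathbf x)\ne0$ exactly when $S$ is winning.

**Lemma 8.5.** *The operation $f$ is not a term operation of $\mathbf E$.*

*Proof.* For $(e,v)\in X$, take the member of $T_H$ that is $0$ on $e$, is $2$ at $v$, and is $1$ elsewhere. Apply $f$ to these tuples. In position $l$, the argument has support $\overline{Z_l}$ and equals $2$ exactly on $W_l$. The set $\{l\}$ is dead for this support, so the value is at most $1$. The result contains no $2$, so $f$ does not preserve $T_H$. ∎

**Lemma 8.6.** *On any $k$ tuples $\mathbf x^1,\dots,\mathbf x^k\in E^X$, the operation $f$ agrees with a term operation of $\mathbf E$.*

*Proof.* Let $S_i$ be the support of $\mathbf x^i$. For winning $S_i$ put $L_i=L(S_i)$, and let $L$ be the union of these sets. Then $|L|\le kr$.

Call a term *safe* if its value on $\mathbf x^i$ is at most $1$ whenever $f(\mathbf x^i)=1$. Safe terms are closed under $g$. If $f(\mathbf x^i)=1$ and $x^i_w=2$, then $w\in W_{L_i}$. So the variable $x_w$ is safe for every $w\notin W_L$.

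Say that a term *accepts* $S$ if it is nonzero on tuples with support $S$. Because of the majority quotient, this depends only on $S$, and every term accepts exactly one of $S,\overline S$.

*Step 1: any two winning sets $S,S'$ are accepted by a common safe term.* If $S\cap S'\not\subseteq W_L$, a variable will do. Otherwise we claim that there are $l\in L$ and

$$
w\in S\cap S'\cap W_l,\qquad z\in(S\cap Z_l)\setminus W_L,\qquad z'\in(S'\cap Z_l)\setminus W_L.
$$

If not, then for each $l$ with $S\cap S'\cap W_l\ne\emptyset$, property (W1) lets us delete $W_l$ from $S$ or from $S'$. Doing this successively gives two disjoint winning sets, contrary to (W0).

The term $g(x_w,x_z,x_{z'})$ accepts both $S$ and $S'$. To see that it is safe, let $f(\mathbf x^i)=1$. Of its three arguments, only $x^i_w$ can equal $2$. In that case $l\in L_i$. As $L_i$ is dead for $S_i$, we get $z,z'\notin S_i$, so the value is $0$.

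*Step 2: some safe term $t_0$ vanishes on exactly those $\mathbf x^i$ on which $f$ vanishes.* Any finite list of winning sets is accepted by a common safe term. For lists of length at least three this follows by induction: apply $g$ to three terms obtained by omitting the first, the second, and the third set. Now take the list consisting of the winning member of each pair $S_i,\overline{S_i}$.

*Step 3: if $f(\mathbf x^i)=2$, then some safe term $t_i$ has $t_i(\mathbf x^i)=2$.* Choose $w\notin W_{L_i}$ with $x^i_w=2$. Consider the digraph on $S_i$ with an arc from $z$ to $z'$ whenever $z\in W_l$ and $z'\in Z_l$ for some $l$. Let $L'$ be the set of $l$ such that $W_l$ contains an element reachable from $w$, including $w$ itself.

The set $L'$ is dead for $S_i$ and is not contained in $L_i$. Hence $|L'|>kr$, and so $L'\not\subseteq L$. We obtain a directed path $w=z_0,z_1,\dots,z_m$ in $S_i$ with $z_m\notin W_L$. Define

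$$
u_0=x_{z_0},\qquad u_j=g(x_{z_j},x_{z_j},u_{j-1}),\qquad t_i=u_m.
$$

This term has value $2$ exactly when, for some $j$, we have $x_{z_j}=2$ and all of $x_{z_j},\dots,x_{z_m}$ are nonzero. In particular $t_i(\mathbf x^i)=2$.

Suppose this happens on some $\mathbf x^s$ with $f(\mathbf x^s)=1$. Then $z_j\in W_{L_s}$. As $L_s$ is dead for $S_s$, we successively get $z_{j+1},\dots,z_m\in W_{L_s}$. This contradicts $z_m\notin W_L$, so $t_i$ is safe.

Finally, start with $t=t_0$ and replace $t$ by $g(t,t,t_i)$ for each $i$ with $f(\mathbf x^i)=2$. This preserves safety and the zeros of $t$, and it takes a maximum elsewhere. The resulting term agrees with $f$ on all the $\mathbf x^i$. ∎

*Proof of Theorem 4.1.* Minimality is Lemma 8.1. By Lemma 8.6, $f$ preserves every invariant relation of $\mathbf E$ of arity at most $k$. By Lemma 8.5, it is not a term operation. Since $k$ was arbitrary, $\mathbf E$ is not finitely related. ∎

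## 9 Proofs for Section 5: Reducts

### 9.1 Abelian quotients

Let $\mathbf A$ be Taylor. By (F2), $p\in\pi(\mathbf A)$ iff there is a homomorphism $\varphi$ from a subalgebra $\mathbf S$ onto a nontrivial simple affine module $\mathbf M$ whose size is a power of $p$. Such an $\mathbf M$ has no proper subuniverse with more than one element. We call $\varphi:\mathbf S\to\mathbf M$ a *$p$-witness*. It is *minimal* if no proper subalgebra of $\mathbf S$ carries a $p$-witness.

**Lemma 9.1.** *Let $\mathbf A$ be Taylor. For a congruence $\alpha$, the set $\pi(\mathbf A)$ is the union of $\pi(\mathbf A/\alpha)$ and the sets $\pi(\mathbf K)$ over the classes $K$ of $\alpha$. Moreover, $\pi(\mathbf R)\subseteq\pi(\mathbf A)$ for every $\mathbf R\le\mathbf A^n$.*

*Proof.* A $p$-witness either maps the intersection of $S$ with some $\alpha$-class onto $M$, or is constant on all these intersections. In the second case it factors through $\mathbf S/\alpha$. This gives one inclusion, and the other is clear. The last claim follows by induction on $n$, using the kernel of a coordinate projection. ∎

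**Lemma 9.2.** *Let $\varphi:\mathbf S\to\mathbf M$ be a minimal $p$-witness.*

1. *A subuniverse of $\mathbf S$ on which $\varphi$ is not constant equals $S$.*
2. *If $N\le\mathbf S^2$ and $\varphi(N)=M^2$, then $N=S^2$.*

*Proof.* A subuniverse as in item 1 maps onto $M$, so it equals $S$ by minimality. It follows that $N$ is subdirect. It also follows, by (F2), that $\mathbf S$ has no nontrivial absorbing subuniverse.

Suppose the linking congruence of $N$ on the first factor is contained in $\ker\varphi$. Then setting $\psi(y)=\varphi(x)$ for $(x,y)\in N$ defines a homomorphism. It maps every class of $\ker\varphi$ onto $M$, contradicting minimality. So, by item 1, some class of the linking congruence is all of $S$. Thus $N$ is linked, and (F3) gives $N=S^2$. ∎

### 9.2 Prescribing a reduct on a subset

The next proposition extends Brady's coherence theorem for bounded width algebras [4] to arbitrary sets of primes.

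**Proposition 9.3.** *Let $\mathbf A$ be Taylor and let $Y$ be a subset of a quotient of $\mathbf A$. Suppose that a subclone $\mathscr M\subseteq\operatorname{Clo}(\mathbf A)$ preserves $Y$ and makes it a Taylor algebra $\mathbf Y$. Let $\mathbf A'$ be the reduct consisting of all term operations that agree on $Y$ with a member of $\mathscr M$. Then $\mathbf A'$ is Taylor and*

$$
\pi(\mathbf A')\subseteq\pi(\mathbf A)\cup\pi(\mathbf Y).
$$

*Proof.* Take a cyclic term of $\mathbf A$ of prime arity greater than $|A|$, and a member of $\mathscr M$ of the same arity that is cyclic on $Y$. Their cyclic composition belongs to $\mathbf A'$. So $\mathbf A'$ is Taylor.

Let $p\in\pi(\mathbf A')\setminus\pi(\mathbf Y)$, and let $\varphi:\mathbf S\to\mathbf M$ be a minimal $p$-witness in $\mathbf A'$. Put

$$
\Lambda=\{(x,y,z)\in M^3:x+y+z=0\},
$$

and list its preimage in $S^3$ as $\mathbf u_1,\dots,\mathbf u_n$. Let $\mathbf F$ be the algebra of $n$-ary term operations of $\mathbf Y$, in the signature of $\mathbf A'$. Then

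$$
\Psi=\bigl\{\bigl(f|_Y,\ \varphi(f(\mathbf u_1,\dots,\mathbf u_n))\bigr):f\in\operatorname{Clo}_n(\mathbf A')\bigr\}
$$

is a subdirect subuniverse of $\mathbf F\times\boldsymbol\Lambda$.

By Lemma 9.1, $p\notin\pi(\mathbf F)$. So the two factors have no common nontrivial quotient, and $\Psi$ is linked. The operation $x-y+z$ shows that a subdirect subuniverse of $\boldsymbol\Lambda^2$ with a nonempty left center is full. Hence, by (F4), the left center of $\Psi$ contains some $\psi$. Define

$$
K=\{f(\mathbf u_1,\dots,\mathbf u_n):f\in\operatorname{Clo}_n(\mathbf A),\ f|_Y=\psi\}.
$$

Then $K\subseteq S^3$ and $\varphi(K)=\Lambda$. By idempotence, $K$ is a subuniverse of $\mathbf A^3$, and not merely of $(\mathbf A')^3$. By Lemma 9.2, all its binary projections equal $S^2$. In particular, $S$ is the universe of a subalgebra $\widehat{\mathbf S}$ of $\mathbf A$.

Let $\alpha$ be the largest congruence of $\widehat{\mathbf S}$ contained in $\ker\varphi$. Fix a coordinate, and relate two elements of $S/\alpha$ if they occur in that coordinate in two tuples of $K/\alpha$ that agree elsewhere. This relation is reflexive, symmetric, and invariant. It is contained in $\ker\varphi/\alpha$, because any two coordinates of $\Lambda$ determine the third. Its transitive closure is a congruence, so it is the equality by the choice of $\alpha$.

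By (F6), $\widehat{\mathbf S}/\alpha$ is abelian. Its Taylor reduct $\mathbf S/\alpha$ is then an affine module with quotient $\mathbf M$. So $p$ divides $|S/\alpha|$, and $p\in\pi(\mathbf A)$. ∎

**Corollary 9.4.** *In Proposition 9.3, suppose that $\mathbf A$ is $\Pi$-minimal and $\mathbf Y$ is a $\Pi$-algebra. Then $Y$ is a subuniverse of the given quotient, and the subalgebra on $Y$ is term equivalent to $\mathbf Y$. In particular, subalgebras and quotients of $\Pi$-minimal algebras are $\Pi$-minimal.*

*Proof.* The reduct $\mathbf A'$ is a $\Pi$-algebra, so $\operatorname{Clo}(\mathbf A')=\operatorname{Clo}(\mathbf A)$. For the last claim, suppose a reduct of a subalgebra or quotient is a $\Pi$-algebra, and let $\mathscr M$ consist of the terms that act as term operations of that reduct. ∎

### 9.3 Proof of Theorem 5.2

The last part of the argument follows the pattern of [1, Lemma 9.15 and Theorem 9.16], with Corollary 9.4 in place of Taylor minimality.

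Let $\mathbf A$ be a smallest $\Pi$-minimal algebra that is not minimal Taylor. By Corollary 9.4, all its smaller subalgebras and quotients are minimal Taylor. Let $\mathbf A'$ be a proper Taylor reduct. There is a prime $p\in\pi(\mathbf A')\setminus\Pi$. Take a minimal $p$-witness $\varphi:\mathbf S\to\mathbf M$ in $\mathbf A'$, and choose $a,b\in S$ with $\varphi(a)\ne\varphi(b)$.

From now on, terms and generation refer to $\mathbf A$ unless stated otherwise. Fix a cyclic term $t$ of prime arity $q>|A|$, and put

$$
e(x,y)=t(x,y,\dots,y),\qquad R=\operatorname{Sg}\bigl((a,b),(b,a)\bigr).
$$

**Claim 1.** *The algebra $\mathbf A$ is simple, nonabelian, and generated by $a,b$. The pairs $(a,a),(a,b),(b,a)$ generate $\mathbf A^2$. No proper center contains $a$ or $b$.*

*Proof.* On smaller subalgebras and quotients of $\mathbf A$, the algebras $\mathbf A$ and $\mathbf A'$ are term equivalent. A proper subuniverse containing $a,b$ would contain $S$ by Lemma 9.2, giving $p\in\Pi$. A nontrivial congruence would give $p\in\Pi$ by Lemma 9.1. If $\mathbf A$ were abelian, then $\mathbf A'$ would be an affine module and $p$ would divide $|A|$, again giving $p\in\Pi$.

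In $\mathbf S^2$, the three pairs generate a relation whose image contains $\{\varphi(a)\}\times M$ and $M\times\{\varphi(a)\}$, and hence is $M^2$. By Lemma 9.2, this relation contains $(b,b)$. By idempotence, $\{a,b\}^2$ generates $\mathbf A^2$.

A proper center containing $a$ would omit $b$, which contradicts (F5). The roles of $a$ and $b$ are symmetric. ∎

**Claim 2.** *Let $Y$ be closed under a cyclic term $t'$ of arity $q$. Suppose $(Y;t')$ has a proper congruence whose classes are subuniverses of $\mathbf A$, and whose quotient is term equivalent to a semilattice or to a two-element majority algebra. Then $Y$ is a proper subuniverse of $\mathbf A$.*

*Proof.* The classes are proper subalgebras, hence minimal Taylor, so $t'$ generates their clones. By Lemma 9.1, $(Y;t')$ is a $\Pi$-algebra. By Corollary 9.4, it is term equivalent to a subalgebra of $\mathbf A$. If $Y=A$, then simplicity makes $\mathbf A$ term equivalent to a semilattice or a two-element majority algebra. These are minimal Taylor, a contradiction. ∎

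**Claim 3.** *Let $B$ be a nontrivial subuniverse and $Y=B\cup\{a,b\}$. No binary term $f$ maps $Y^2\setminus\{(a,a),(b,b)\}$ into $B$.*

*Proof.* Otherwise, let $t'$ be the cyclic composition of $t$ with $f(\dots f(f(x_1,x_2),x_3)\dots,x_q)$. It maps every tuple over $Y$, other than the constant tuples of $a$'s and $b$'s, into $B$. So the partition into $B$ and singletons is a proper congruence of $(Y;t')$ with a semilattice quotient. By Claim 2, $Y$ is a proper subuniverse containing $a,b$, which is impossible. ∎

Say that a set $B$ *attracts* $x$ by a binary term $d$ if $d(y,z),d(z,y)\in B$ for all $z\in B$ and $y\in\operatorname{Sg}(x,z)$. This holds whenever $B$ absorbs by $d$ a subalgebra containing $x$. For fixed $x$ and $d$, the property is preserved by unions.

**Claim 4.** *No proper subuniverse $B$ with $R\cap B^2\ne\emptyset$ attracts both $a$ and $b$ by the same term $d$. In particular, $\mathbf A$ has no nontrivial 2-absorbing subuniverse.*

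*Proof.* Otherwise, choose a term $s$ with $s(a,b),s(b,a)\in B$, and put

$$
f(x,y)=d\bigl(d(s(x,y),x),y\bigr).
$$

Attraction gives $f(a,b),f(b,a)\in B$. Let $z\in B$ and $x\in\{a,b\}$. Then $d(s(z,x),z)\in B$, so $f(z,x)\in B$. Also $d(s(x,z),x)\in\operatorname{Sg}(x,z)$, so $f(x,z)\in B$. This contradicts Claim 3.

A nonempty 2-absorbing subuniverse $B$ attracts every element. For $z\in B$ there is $x$ with $(z,x),(x,z)\in R$, since $R$ is subdirect and symmetric. The absorbing term maps these two pairs into $R\cap B^2$. So $B$ is not proper. ∎

**Claim 5.** *No proper symmetric linked relation $\rho\le_{sd}\mathbf A^2$ contains $(a,b)$.*

*Proof.* Otherwise, repeatedly compose the relation with itself, and let $\tau$ be the last proper relation obtained. Then $\tau$ is symmetric and subdirect, and $\tau+\tau=A^2$. Either $\tau=\rho$ or $\tau$ is reflexive. In both cases, the subuniverses $X_a=a+\tau$ and $X_b=b+\tau$ together contain $a$ and $b$.

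Let $Z$ be the left center of $\tau$. It is proper, and it is nonempty because it contains every common neighbour of $a$ and $b$. By Claim 4, it is a Taylor center. So it absorbs $\mathbf A$ by a ternary term $h$, and $a,b\notin Z$ by Claim 1. Hence $X_a$ and $X_b$ are proper subuniverses containing $Z$, and the corresponding subalgebras are minimal Taylor.

Let $x\in X_a\setminus Z$ and $z\in Z$. The relation $\tau\cap(A\times\operatorname{Sg}(x,z))$ is subdirect in $A\times\operatorname{Sg}(x,z)$. Its left center contains $a$, and is proper because $x\notin Z$. By Claim 1 it is not a center of $\mathbf A$, so $\operatorname{Sg}(x,z)$ has a nontrivial 2-absorbing subuniverse. By (F11) and (F10), $Z$ absorbs $X_a$ by $e$. Similarly it absorbs $X_b$ by $e$. Thus $Z$ attracts $a$ and $b$ by $e$.

The subuniverse $Z'=Z+R$ absorbs $\mathbf A$ by $h$, and absorbs $X_a+R$ and $X_b+R$ by $e$. So it also attracts $a$ and $b$ by $e$. Claim 4, applied to $Z$, gives $Z\cap Z'=\emptyset$.

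Therefore $h$ preserves $B=Z\cup Z'$ and acts as the majority operation on the two parts. The $q$-ary majority function is a term operation of the two-element majority algebra. Take the corresponding term in $h$, and form the cyclic composition of $t$ with it. Claim 2 applies and shows that $B$ is a proper subuniverse. But $B$ attracts $a$ and $b$ by $e$, and $R$ meets $Z\times Z'$. This contradicts Claim 4. ∎

We can now finish. By Claim 3 with $B=\{a\}$, we have $(a,a)\notin R$. By Claim 5 and simplicity, $R$ is the graph of an automorphism exchanging $a$ and $b$. Let

$$
T=\operatorname{Sg}\bigl((a,a,b),(a,b,a),(b,a,a)\bigr).
$$

This relation is symmetric and, by Claim 1, has full binary projections.

Suppose $(a,a,a)\in T$. Because of the automorphism, the term producing this tuple acts as the majority operation on $\{a,b\}$. Corollary 9.4 then makes $\mathbf A$ a two-element majority algebra, which is minimal Taylor.

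So $T_a$ is proper. It is symmetric and contains $R$, hence is not linked by Claim 5. Now (F7) gives a nontrivial 2-absorbing subuniverse, contradicting Claim 4. This proves the first statement of Theorem 5.2.

For the second statement, let $\mathbf A$ be any nontrivial Taylor algebra, and put $\Pi=\pi(\mathbf A)$ and $N=|A|^4$. Among the reducts that are $\Pi$-algebras, choose one with the fewest $N$-ary term operations. Let $\mathbf A'$ be the reduct generated by these operations.

There is a prime $q$ with $|A|<q\le N$, so $\mathbf A'$ is Taylor by (F1). It has the same invariant relations of arity at most four as the chosen reduct, since such relations have at most $N$ tuples. These relations determine the abelian quotients of subalgebras, so $\mathbf A'$ is a $\Pi$-algebra. By construction it is $\Pi$-minimal, and hence minimal Taylor. Reducts of abelian algebras are abelian, so $\pi(\mathbf A')=\pi(\mathbf A)$. ∎

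## 10 Conclusion

Minimal Taylor reducts can always be chosen without creating linear equations of a new characteristic. On the other hand, minimality does not make all pairs edges, and it does not guarantee a finite relational description.

Two questions remain. First, by [6] and Theorem 3.1, the smallest minimal Taylor algebra with two distinct elements that form no edge has five or six elements. We have not determined which. Second, which of the other three-element minimal Taylor algebras fail to be finitely related?

## References

1. L. Barto, Z. Brady, A. Bulatov, M. Kozik, D. Zhuk. Unifying the three algebraic approaches to the CSP via minimal Taylor algebras. *TheoretiCS* 3, Article 14, 2024. arXiv:2104.11808.
2. L. Barto, M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. *Logical Methods in Computer Science* 8(1), 2012.
3. L. Barto, M. Kozik. Constraint satisfaction problems solvable by local consistency methods. *Journal of the ACM* 61(1), 2014.
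4. Z. Brady. Examples, counterexamples, and structure in bounded width algebras. arXiv:1909.05901.
5. Z. Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.
6. Z. Brady, P. Đapić, V. Đinović, P. Marković, A. Prokić, V. Toljić, V. Uljarević. On 2-generated minimal Taylor algebras of size 4. arXiv:2604.05214, 2026.
7. A. Bulatov. A dichotomy theorem for nonuniform CSPs. *Proceedings of FOCS*, 2017.
8. D. Hobby, R. McKenzie. *The Structure of Finite Algebras*. Contemporary Mathematics 76, AMS, 1988.
9. D. Zhuk. A proof of the CSP dichotomy conjecture. *Journal of the ACM* 67(5), 2020.
10. D. Zhuk. Universal algorithms for the Constraint Satisfaction Problem. arXiv:2612.39321, 2026.
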